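\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}

\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A short proof of the classification of two-dimensional metrics with an essential projective vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Matveev's list of the projective classes of $2$-dimensional metrics with an essential projective vector field. The nine systems of PDEs of the original proof are replaced by two identities for an eigenvalue of a pencil of quadratic integrals.
\end{abstract}

\section{Introduction}

\subsection{Definitions and the main result}

All metrics are smooth, have arbitrary signature, and are defined on a disc $D^2$ or on a nonempty open part of it.

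\begin{Def}
Metrics with the same unparameterized geodesics are \emph{projectively equivalent}. A vector field $v\not\equiv0$ is \emph{projective} for $g$ if its local flow permutes these curves. It is an \emph{infinitesimal homothety} if $L_vg$ is a constant multiple of $g$, and a \emph{Killing field} if $L_vg=0$.
\end{Def}

In 1882 Lie \cite{Lie} asked which surfaces have a projective vector field. Metrics with a homothety can be written down at once, and metrics with several projective vector fields were found by Bryant, Manno and Matveev \cite{BMM}. The remaining case is covered by the following theorem. As in \cite{M}, ``almost every point'' means every point of an open dense set.

\begin{Th}[Matveev {\cite[Theorem 1]{M}}]\label{main}
Let $v$ be a projective vector field of a metric $\check g$ on $D^2$, and suppose that $\check g$ has no infinitesimal homothety on any open subset. Then near almost every point there are coordinates $(x,y)$ and a metric $g$ projectively equivalent to $\check g$ such that $g$ and a nonzero constant multiple of $v$ appear in the following list.
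\begin{enumerate}
\item {\bf Liouville case.} $g=(X(x)-Y(y))(X_1(x)dx^2+Y_1(y)dy^2)$, $v=\p_x+\p_y$, with
\begin{enumerate}
\item $X=\frac1x$, \ $Y=\frac1y$, \ $X_1=c\,\frac{e^{-3x}}{x}$, \ $Y_1=\frac{e^{-3y}}{y}$;
\item $X=\tan x$, \ $Y=\tan y$, \ $X_1=c\,\frac{e^{-3\lambda x}}{\cos x}$, \ $Y_1=\frac{e^{-3\lambda y}}{\cos y}$;
\item $X=ce^{\nu x}$, \ $Y=e^{\nu y}$, \ $X_1=e^{2x}$, \ $Y_1=\varepsilon e^{2y}$.
\end{enumerate}
\item {\bf Complex-Liouville case.} $g=(h(z)-\overline{h(z)})(h_1(z)dz^2-\overline{h_1(z)}d\bar z^2)$, $z=x+iy$, $v=\p_z+\p_{\bar z}$, with
\begin{enumerate}
\item $h=\frac1z$, \ $h_1=C\,\frac{e^{-3z}}{z}$;
\item $h=\tan z$, \ $h_1=C\,\frac{e^{-3\lambda z}}{\cos z}$;
\item $h=Ce^{\nu z}$, \ $h_1=e^{2z}$.
\end{enumerate}
\item {\bf Jordan-block case.} $g=(x+Y(y))\,dx\,dy$, $v=v_1\p_x+v_2\p_y$, with
\begin{enumerate}
\item $Y=\frac{w(y)}{y-3}+W$, \ $v_1=\frac{y-3}{2}(x+W)$, \ $v_2=y^2$, where\\
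$w(y)=e^{\frac{3}{2y}}\sqrt{|y|}$ and $W=\int_{y_0}^y\frac{w(\xi)\,d\xi}{(\xi-3)^2}$;
\item $Y=\frac{w(y)}{y-3\lambda}+W$, \ $v_1=\frac{y-3\lambda}{2}(x+W)$, \ $v_2=y^2+1$, where\\
$w(y)=e^{-\frac32\lambda\arctan y}\sqrt[4]{y^2+1}$ and $W=\int_{y_0}^y\frac{w(\xi)\,d\xi}{(\xi-3\lambda)^2}$;
\item $Y=y^{1/\eta}$, \ $v_1=x$, \ $v_2=\eta y$;
\item $Y=y^2$, \ $v_1=2x$, \ $v_2=y$.
\end{enumerate}
\end{enumerate}
The constants satisfy $c\in\mathbb R\setminus\{0\}$, $C\in\mathbb C$, $|C|=1$, $\varepsilon=\pm1$, $\lambda,y_0\in\mathbb R$, $\nu\in(0,4]\setminus\{1\}$ and $\eta\in(0,4]\setminus\{\frac12,1\}$. Furthermore, if $\lambda=0$, then $c\ne\pm1$ in {\rm 1b} and $C\ne\pm1$ in {\rm 2b}. If $\nu=2$, then $c\neq-\varepsilon$ in {\rm 1c} and $C\ne\pm1$ in {\rm 2c}.
\end{Th}

\begin{Rem}
The rescaling of $v$ is also made in \cite{M}, in the course of the proof. That paper contains two further theorems, on the size of the listed projective classes and on their Killing fields. They have exceptions, which were found by Manno and Vollmer \cite{MV1}. We neither use nor reprove these two theorems.
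\end{Rem}

\subsection{What is new compared with \cite{M}}

To our knowledge, the proof in \cite{M} is the only one so far. The refinement \cite{MV1} takes Theorem~\ref{main} as its starting point, and the recent paper \cite{MMS} concerns singular points of metrics with several projective vector fields.

That proof begins with the linear space $\A$ that parameterizes the metrics of a projective class, and picks a plane in $\A$ invariant under $L_v$. We keep this idea, and the nondegeneracy statements that go with it (Lemma~\ref{nondeg}). In \cite{M} the plane is found with the help of Koenigs' theorem \cite{Koenigs}. The three normal forms for a pair of projectively equivalent metrics \cite{Dini,BMP} are then combined with the three normal forms of a $2\times2$ matrix. This gives nine systems of six PDEs, which are solved one after another.

We postpone all coordinates until the action of $v$ is known. The plane gives two commuting quadratic Hamiltonians $H$ and $I$. Let $\rho$ be a function for which $P=\rho H-I$ is degenerate. A short matrix computation, valid in all nine cases, gives
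\[
v(\rho)=q(\rho),\qquad L_vP=-r(\rho)P,
\]
where $q$ and $r$ are polynomials with constant coefficients, of degree at most two and one. Since $P$ is degenerate, it is the square of a vector field. One Poisson bracket shows that this is a coordinate vector field, and the two identities become first order ODEs. The matrix of $L_v$ enters only through $q$ and $r$, and the only case distinction in the geometry is whether $\rho$ is a simple or a double root. We need neither Koenigs' theorem nor the normal forms of \cite{Dini,BMP} as input; the latter come out along the way.

The first identity is known. It goes back to Solodovnikov \cite{Sol}; its tensor form is in \cite{BM}, and it is used in \cite{BMR} and, for the three-dimensional Lie problem, in \cite{MV2}. The functions $\rho H-I$ are familiar from separation of variables, and their square roots are close relatives of the Birkhoff--Kolokoltsov forms of \cite{BMP}. Our contribution is to run the whole proof through the second identity and these square roots, in a way that includes complex and double roots.

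\section{Scheme of the proof of Theorem 1}

Let $\check g$ and $v$ be as in the theorem. It suffices to find, inside any open set, a smaller one on which the conclusion holds. We therefore shrink neighborhoods freely.

\subsection{General theory}

The facts in this subsection are known \cite{Liouville,Knebelman,BMM,EM}; we include their proofs. Recall that two torsion-free connections have the same unparameterized geodesics exactly when their difference is $\phi(\xi)\zeta+\phi(\zeta)\xi$ for some $1$-form $\phi$. The \emph{projective class} consists of all such connections with the geodesics of $\check g$.

A \emph{weighted form of degree $k$} is a section $a$ of $S^kT^*D^2\otimes|\Lambda^2T^*D^2|^{-2k/3}$. Given a metric $g$, we can write $a=|\det g|^{-k/3}K$ with an ordinary symmetric form $K$. We regard $a$ as a polynomial in the tangent vector $\xi$, and call it \emph{Killing} if
\begin{equation}\label{kill}
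(\nabla_\xi a)(\xi)=0\quad\text{for all }\xi .
\end{equation}
Changing $\nabla$ by $\phi$ adds $-2k\,\phi(\xi)a(\xi)$ to the left side through the tensor indices, and $\frac{2k}3\cdot3\phi(\xi)a(\xi)$ through the weight. So \eqref{kill} is the same equation for all $\nabla$ in the projective class. For the Levi-Civita connection of a metric $g$ in the class, it says that $K$ is an integral of the geodesic flow of $g$.

For $k=1$, Killing forms thus correspond to Killing fields of any metric in the class. Our hypothesis on $\check g$ gives:
\begin{itemize}
\item[$(*)$] On no open set is there a nonzero Killing form of degree one, or a metric in the projective class with a Killing field.
\end{itemize}

Let $\A$ be the space of Killing forms of degree two on $D^2$. It contains $\check a=|\det\check g|^{-2/3}\check g$. Since the flow of $v$ preserves \eqref{kill}, $L_v$ maps $\A$ to itself.

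\begin{Lemma}\label{general}
{\rm (i)} Where $a\in\A$ is nondegenerate, the metric $g=a/(\det a)^2$ is projectively equivalent to $\check g$.

{\rm (ii)} An element of $\A$ that vanishes on an open set is zero, and $\dim\A<\infty$.
\end{Lemma}

\begin{proof}
(i) We have $a=|\det g|^{-2/3}g$. Choose $\nabla$ in the projective class so that $S=\nabla-\nabla^g$ is trace-free. Then \eqref{kill} reads $g(S(\xi,\xi),\xi)=0$. In dimension two this means $S(\xi,\xi)=\psi(\xi)J\xi$, where $\psi$ is a $1$-form and $J$ is an invertible $g$-skew operator. The trace of $S$ is $\frac12\psi\circ J$, so $\psi=0$ and $\nabla=\nabla^g$.

(ii) We argue as in \cite{KM}. Let $K$ be a quadratic integral of $\check g$, and let $U$ be the interior of its zero set. If a geodesic from $p$ meets $U$, then $K_p$ vanishes on an open set of vectors, so $K_p=0$. The points $p$ with this property form an open set containing $\overline U$. Hence $U$ is empty or all of $D^2$.

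Now fix $p$ and three points close to it, reached from $p$ in pairwise independent directions. They are reached in such directions from every point near $p$ as well. A quadratic form in two variables that vanishes on three lines is zero. So if $K$ vanishes at the three points, it vanishes near $p$, hence everywhere. Thus $\dim\A\le9$.
\end{proof}

\subsection{Nonzero elements of $\A\otimes\mathbb C$ are nondegenerate almost everywhere}

\begin{Lemma}\label{nondeg}
A nonzero $a\in\A\otimes\mathbb C$ is nondegenerate at almost every point. The map $L_v:\A\to\A$ is injective.
\end{Lemma}

\begin{proof}
Suppose $a$ is degenerate on an open set. By Lemma~\ref{general}(ii) it has rank one on a smaller open set, where we can write $a=\theta^2$ with a nowhere zero complex weighted form $\theta$ of degree one. By \eqref{kill}, $\theta$ is Killing. So are its real and imaginary parts, contrary to $(*)$.

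If $L_va=0$ for a nonzero $a\in\A$, then $v$ is a Killing field of $a/(\det a)^2$ on the nonempty open set where $v\neq0$ and $\det a\ne0$. This again contradicts $(*)$.
\end{proof}

\subsection{How to reduce Theorem 1 to two identities}\label{reduce}

If $L_v\check a$ were a constant multiple of $\check a$, then $v$ would be a homothety of $\check g$. So $2\le\dim\A<\infty$. Every linear operator on such a real space has an invariant plane. Let $a,b$ be a basis of an $L_v$-invariant plane, write
\[
L_va=\alpha a+\beta b,\qquad L_vb=\gamma a+\delta b,
\]
and put
\[
q(t)=\gamma+(\delta-\alpha)t-\beta t^2,\qquad r(t)=-(2\alpha+\delta+\beta t).
\]
By Lemma~\ref{nondeg}, $L_v$ is invertible on the plane. After choosing the basis and rescaling $v$, we are in one of three situations:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|c}
&\text{type of }L_v&(\alpha,\beta,\gamma,\delta)&q(t)&r(t)\\ \hline
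\text{(a)}&\text{Jordan block}&(1,-1,0,1)&t^2&t-3\\
\text{(b)}&\text{nonreal eigenvalues}&(\lambda,-1,1,\lambda)&t^2+1&t-3\lambda\\
\text{(c)}&\text{diagonal}&\bigl(-\frac{\nu+2}{3},0,0,\frac{2\nu-2}{3}\bigr)&\nu t&2
\end{array}
\end{equation}
In (c) we have ordered the basis so that $|\alpha|\ge|\delta|>0$, and rescaled $v$ so that $2\alpha+\delta=-2$. These inequalities say precisely that $\nu\in[0,4]$ and $\nu\ne1$.

We work where $a$ is nondegenerate, and set
\[
g=a/(\det a)^2,\qquad A=a^{-1}b .
\]
The metric $g$ is projectively equivalent to $\check g$, and $A$ is an ordinary $(1,1)$-tensor. Let $H$ and $I$ be the quadratic functions on the cotangent bundle with matrices $g^{-1}$ and $Ag^{-1}$. The function $I$ is the integral $|\det g|^{2/3}b=gA$ written in momenta, so
\[
\{H,I\}=0 .
\]

After shrinking, the two eigenvalues of $A$ are either distinct everywhere or equal everywhere. They are then smooth, possibly complex, functions. If an eigenvalue $\rho$ were constant on an open set, then $b-\rho a$ would contradict Lemma~\ref{nondeg}. So we may assume that $d\rho\ne0$ for each eigenvalue $\rho$.

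\begin{Lemma}\label{key}
Let $\rho$ be an eigenvalue of $A$, and let $P=\rho H-I$. Then
\begin{equation}\label{two}
v(\rho)=q(\rho),\qquad L_vP=-r(\rho)P .
\end{equation}
\end{Lemma}

\begin{proof}
We have $L_va=a(\alpha+\beta A)$ and $L_vb=a(\gamma+\delta A)$. Applying the product rule to $A=a^{-1}b$ and $g^{-1}=(\det a)^2a^{-1}$ gives
\begin{equation}\label{Lv}
L_vA=q(A),\qquad L_v(g^{-1})=(3\alpha+2\beta\tr A-\beta A)\,g^{-1}.
\end{equation}
Differentiating $\tr A$ and $\tr A^2$ along $v$, we get $\sum_i\rho_i^{\,k}\bigl(v(\rho_i)-q(\rho_i)\bigr)=0$ for $k=0,1$, where $\rho_1,\rho_2$ are the eigenvalues. This proves the first identity, whether they are distinct or equal.

The matrix of $P$ is $(\rho-A)g^{-1}$, and
\[
L_v(\rho-A)=q(\rho)-q(A)=(\rho-A)(\delta-\alpha-\beta\rho-\beta A).
\]
So the matrix of $L_vP$ is
\[
(\rho-A)\bigl(2\alpha+\delta-\beta\rho+2\beta(\tr A-A)\bigr)g^{-1}.
\]
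By Cayley--Hamilton, $(\rho-A)(\tr A-A)=\rho(\rho-A)$. Hence $L_vP=(2\alpha+\delta+\beta\rho)P$.
\end{proof}

\section{Calculations for the proof of Theorem 1}

We identify a vector field $\ell$ with the corresponding linear function of the momenta. Products such as $\ell m$ are products of these functions, while $\ell(f)$ is the derivative of $f$ along $\ell$. Our sign convention is $\{\ell,f\}=\ell(f)$ and $\{\ell,m\}=[\ell,m]$.

\subsection{Distinct eigenvalues: the Liouville and Complex-Liouville cases}

Let $\rho\ne\sigma$ be the eigenvalues. The quadratic forms $P=\rho H-I$ and $Q=\sigma H-I$ have rank one, so locally $P=\ell^2$ and $Q=m^2$ for complex vector fields $\ell,m$. These are linearly independent, because
\begin{equation}\label{H}
(\rho-\sigma)H=\ell^2-m^2 .
\end{equation}
Since $\{H,I\}=0$ and $\{\rho,\sigma\}=0$, the Leibniz rule gives $\{P,Q\}=H\bigl(\{P,\sigma\}+\{\rho,Q\}\bigr)$, that is,
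\[
2\,\ell\,m\,[\ell,m]=H\cdot\bigl(\ell(\sigma)\,\ell-m(\rho)\,m\bigr).
\]
Restrict this identity to the lines $\ell=0$ and $m=0$ of a complexified cotangent space. By \eqref{H}, $H$ is nonzero on both, so $m(\rho)=\ell(\sigma)=0$. Consequently $[\ell,m]=0$.

As $d\rho$ and $d\sigma$ do not vanish, they are independent, and we can use $(\rho,\sigma)$ as coordinates. If the eigenvalues are nonreal, then $\sigma=\bar\rho$, the fields $\p_\rho,\p_\sigma$ are the Wirtinger derivatives, and ``a function of $\rho$'' means a holomorphic function. We have $\ell=\ell(\rho)\p_\rho$ and $m=m(\sigma)\p_\sigma$. Since these fields commute, $\p_\sigma(\ell(\rho))=\p_\rho(m(\sigma))=0$. Thus $P$ is a function of $\rho$ times $p_\rho^2$, and $Q$ is a function of $\sigma$ times $p_\sigma^2$.

The first identity in \eqref{two} says that $v=q(\rho)\p_\rho+q(\sigma)\p_\sigma$. If $q$ were the zero polynomial, then $L_va$ would vanish on an open set, contrary to Lemma~\ref{nondeg}. So $\nu\ne0$ in (c), and after shrinking we can introduce coordinates by $dx=d\rho/q(\rho)$, $dy=d\sigma/q(\sigma)$. In these coordinates
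\[
v=\p_x+\p_y,\quad \rho=X(x),\quad \sigma=Y(y),\quad P=\frac{p_x^2}{X_1(x)},\quad Q=-\frac{p_y^2}{Y_1(y)}
\]
for some functions $X,Y,X_1,Y_1$. Then \eqref{H} gives $g=(X-Y)(X_1dx^2+Y_1dy^2)$, and \eqref{two} becomes
\[
X'=q(X),\qquad X_1'=r(X)X_1,
\]
with the same equations for $Y,Y_1$. Up to a translation of $x$, the solutions with $X$ nonconstant are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
\text{(a)}&X=-1/x,&X_1=c_1e^{-3x}/x,\\
\text{(b)}&X=\tan x,&X_1=c_1e^{-3\lambda x}/\cos x,\\
\text{(c)}&X=c_2e^{\nu x},&X_1=c_1e^{2x},
\end{array}
\]
with nonzero constants $c_1,c_2$. The same holds for $Y,Y_1$, with their own constants.

If the eigenvalues are real, all constants are real. In (c), translate $x$ and $y$ so that $X_1=\pm e^{2x}$ and $Y_1=\pm e^{2y}$. Multiplying $g$ by a suitable constant now gives the cases 1a, 1b, 1c.

If the eigenvalues are nonreal, we take $y=\bar x$ and write $z$ for $x$. Since $Q=\bar P$, we have $Y=\bar X$ and $Y_1=-\bar X_1$. In (c), a complex translation of $z$ makes $c_1=1$. Multiplying $g$ by a suitable real constant gives the cases 2a, 2b, 2c.

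\subsection{A double eigenvalue: the Jordan-block case}

Let $\rho$ be the eigenvalue, which is real, and let $P=\rho H-I$. Then
\begin{equation}\label{HP}
\{H,P\}=H\{H,\rho\}.
\end{equation}
Since $d\rho\ne0$, this shows that $P$ cannot vanish on an open set. After shrinking, $P=\pm\ell^2$ with a real nowhere zero vector field $\ell$. Replacing $(a,b)$ by $(-a,-b)$ changes the signs of $g$ and $P$ and preserves $A,q,r$, so we may assume $P=\ell^2$. Now $g(\ell,\ell)=\tr(\rho-A)=0$. Hence $H=\ell m$ for a vector field $m$ independent of $\ell$. After division by $\ell$, equation \eqref{HP} reads
\[
2\,\ell\,[m,\ell]=m\cdot\bigl(m(\rho)\,\ell+\ell(\rho)\,m\bigr).
\]
Restricting to $\ell=0$ gives $\ell(\rho)=0$. So $m(\rho)\ne0$, and $[m,\ell]=m/f$ with $f=2/m(\rho)$. Applying both sides to $\rho$ gives $\ell(f)=1$, and therefore $[\ell,fm]=0$. Thus there are coordinates with $\ell=\p_x$, $\frac12fm=\p_y$ and $y=\rho$. In them
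\[
f=x+Y(y),\qquad P=p_x^2,\qquad H=2p_xp_y/f,\qquad g=2f\,dx\,dy
\]
for some function $Y$. By $(*)$, $\p_y$ is not a Killing field on any open set, so we may assume $Y'\ne0$.

From now on $q,r$ stand for $q(y),r(y)$. The identities \eqref{two} say that $v=v_1\p_x+q\p_y$ and $\p_xv_1=r/2$. Therefore
\[
L_vH=-\Bigl(\frac{v(f)}f+\frac r2+q'\Bigr)H-\frac{2\,\p_yv_1}{f}\,P .
\]
On the other hand, \eqref{Lv} and $I=yH-P$ give
\[
L_vH=3(\alpha+\beta y)H+\beta P=-(r+q')H-r'P .
\]
Comparing, we find $v(f)=\frac12rf$ and $\p_yv_1=\frac12r'f$. Put $w=2qY'$. Since $v(f)=v_1+w/2$, these two equations are equivalent to
\begin{equation}\label{jordan}
v_1=\tfrac12\bigl(r\,(x+Y)-w\bigr),\qquad w'=rY' .
\end{equation}
In particular $q$ is not the zero polynomial, for otherwise $w=0$ and $r=2$, which would force $Y'=0$. So again $\nu\ne0$ in (c), and we may assume $qr\neq0$.

Now $w\neq0$ solves $2qw'=rw$. Up to a constant factor it equals
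\[
\text{(a)}\ \ e^{\frac3{2y}}\sqrt{|y|},\qquad
\text{(b)}\ \ e^{-\frac32\lambda\arctan y}\sqrt[4]{y^2+1},\qquad
\text{(c)}\ \ 2|y|^{1/\nu}.
\]
The substitution $(x,Y)\mapsto(kx+k_0,\;kY-k_0)$ preserves \eqref{jordan}, multiplies $w$ by $k$, and multiplies $f\,dx\,dy$ by $k^2$. We may therefore take the constant factor to be $1$, and choose the additive constant in $Y=\int w'/r\,dy$ as we like.

In (a) and (b) we have $r'=1$. Integration by parts and \eqref{jordan} give
\[
Y=\frac wr+W,\qquad v_1=\frac r2(x+W),\qquad\text{where }\ W=\int_{y_0}^y\frac{w}{r^2}\,d\xi .
\]
After rescaling $g$, these are the cases 3a and 3b.

In (c) we have $r=2$, so $Y=w/2=|y|^{1/\nu}$ and $v=x\p_x+\nu y\p_y$. Changing the signs of $y$ and $g$ if necessary, we have $y>0$. For $\nu\ne\frac12$ this is the case 3c with $\eta=\nu$. For $\nu=\frac12$ it is the case 3d, with $v$ doubled.

\subsection{The excluded constants}

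It remains to rule out the values in the last two sentences of the theorem. By $(*)$, it is enough to show that $g$ has a Killing field for these values, as was observed in \cite{M}.

Let $\nu=2$. In the case 1c with $c=-\varepsilon$, put $u_1=e^x$, $u_2=e^y$. In the case 2c with $C=\pm1$, put $u_1=e^z$, $u_2=e^{\bar z}$ and $\varepsilon=-1$. In both cases
\[
g=\pm(u_1^2+\varepsilon u_2^2)(du_1^2+\varepsilon\,du_2^2),
\]
which has the real Killing field $u_2\p_{u_1}-\varepsilon u_1\p_{u_2}$.

Let $\lambda=0$. In the case 1b with $c=\pm1$, after the shift $y\mapsto y+\pi$ if $c=1$, we have
\[
\pm g=\frac{\sin(x-y)}{\cos^2x\,\cos^2y}\,\bigl(\cos y\,dx^2-\cos x\,dy^2\bigr).
\]
The case 2b with $C=\pm1$ is the same formula with $(z,\bar z)$ in place of $(x,y)$. Put $s=\frac{x+y}2$, $t=\frac{x-y}2$ and, where $\sin s\ne0$, $u=\cos t/\sin s$. The functions $s$ and $u$ are real in both cases. We have $\cos x\cos y=(u^2-1)\sin^2s$ and
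\begin{align*}
\cos y\,dx^2-\cos x\,dy^2&=2\sin s\sin t\,(ds^2+dt^2)+4\cos s\cos t\,ds\,dt\\
&=\frac{2\,(\sin^4s\;du^2-\cos x\cos y\;ds^2)}{\sin s\,\sin t}.
\end{align*}
Hence
\[
\pm g=\frac{4u}{(u^2-1)^2}\Bigl(du^2-(u^2-1)\frac{ds^2}{\sin^2s}\Bigr).
\]
In the coordinates $(u,s)$ this metric has the Killing field $\sin s\,\p_s$. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
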